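\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{A Bochner identity for the Burnside process on contingency tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Burnside process on contingency tables mixes in polynomial time for every choice of row and column sums. If the entries add up to $N$, the relaxation time is $O(N\log N)$, which is optimal up to the logarithm. If no entry can exceed $M$, the relaxation time is bounded by a polynomial in $M$, however large the table is. The main tool is an exact Bochner identity for exchanges with one distinguished row.
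\end{abstract}

\tableofcontents

\section{Introduction}

Diaconis, Lin, and Ram \cite{dlr1,dlr2} diagonalized the Burnside process on binary $n$-tuples. That chain was a test case. On the large state spaces where the process is run in practice, simulations suggest fast convergence, and they point out that proofs are lacking. One of the examples they name is the sampling of contingency tables. This paper proves rapid mixing in that example for all margins, and finds the worst-case relaxation time up to a logarithm.

Suppose a finite group acts on a finite set. Jerrum's \textit{Burnside process} \cite{jerrum} alternates between the set and the group:
\begin{itemize}
\item Given a point $x$, draw a uniform element $g$ of its stabilizer.
\item Given $g$, move to a uniform fixed point of $g$.
\end{itemize}
The successive orbits form a Markov chain with uniform stationary distribution. Convergence can take exponentially many steps \cite{goldbergjerrum}, so each example needs its own argument.

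Fix $m,n\ge2$ and positive integers $r_1,\dots,r_m$ and $c_1,\dots,c_n$ with common total $N$. Let $\Omega$ be the set of \textit{contingency tables} with these margins: the $m\times n$ matrices of nonnegative integers with row sums $r_i$ and column sums $c_j$. The uniform distribution $\pi$ on $\Omega$ is the reference distribution for the volume test of Diaconis and Efron \cite{diaconisefron}. Tables index the double cosets of two Young subgroups of $S_N$, so they are the orbits of a group action. Dittmer \cite[Chapter 5]{dittmer} and Diaconis and Howes \cite[Section 3.3]{diaconishowes} worked out the resulting Burnside process on $\Omega$. One step from a table $T$ goes as follows.
\begin{itemize}
\item Independently for each cell $a$, draw a uniform permutation of $T_a$ points, and let $X^\ell_a$ be its number of $\ell$-cycles. This writes $T=\sum_\ell \ell X^\ell$.
\item Independently for each $\ell$, replace the table $X^\ell$ by a random table $\tilde X^\ell$ with the same margins, chosen with probability proportional to $1/\prod_a \tilde X^\ell_a!$ (the Fisher--Yates distribution). Move to $\sum_\ell \ell\tilde X^\ell$.
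\end{itemize}

The transition matrix $K$ is symmetric, with eigenvalues $1=\beta_0>\beta_1\ge\beta_2\ge\cdots\ge0$. Its \textit{relaxation time} is $\trel=1/(1-\beta_1)$. From any starting table $T$, the total variation and chi-square distances after $s$ steps satisfy
\begin{equation}\label{eq:distance}
4\|K^s_T-\pi\|_{\mathrm{TV}}^2\le\chi^2_T(s)=\sum_{S\in\Omega}\frac{(K^s(T,S)-\pi(S))^2}{\pi(S)}\le|\Omega|\,e^{-2s/\trel}.
\end{equation}
Conversely, at least $(\trel-1)\log2$ steps are needed to bring the worst-case total variation distance down to $1/4$; see \cite[Chapter 12]{levinperes}.

Dittmer showed that this chain mixes quickly on large sparse tables. Diaconis and Howes gave a fast implementation and left its rate of convergence open. To our knowledge, no polynomial bound was known for general margins. For the Burnside processes that have been analyzed, see the references in \cite{dlr1,fengpaguyo}.

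Other ways of sampling tables have a long history, surveyed in \cite{diaconisgangolli}. Polynomial-time methods were found for large margins \cite{dkm}, for two rows \cite{dyergreenhill}, for a fixed number of rows \cite{cdgjm}, and for sparse tables \cite{agw}. A recent preprint of OpenAI \cite{openai} gives a sampler for all margins, with running time polynomial in $m$, $n$, and $\log N$. It uses a specially designed chain on a larger state space and has very large exponents. For $0/1$ matrices, Fu, Qin, and Wang \cite{fqw} found the worst-case spectral gap of the swap chain. None of these papers treats the Burnside process.

To state our results, set
\[
R=\max_i r_i,\qquad C=\max_j c_j,\qquad M=\min\{R,C\}.
\]
Thus $M$ is the largest value that an entry can take. Let $\mu\ge1$ be the number of rows with sum $R$. Rows and columns play the same role in $K$, so one may use the number of columns with sum $C$ instead. The letter $A$ denotes an absolute constant.

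\begin{theorem}\label{thm:main}
For all margins, the Burnside process on contingency tables satisfies
\[
\trel\le A\,\frac{N+M\log M}{\mu}.
\]
In particular, $\trel=O(N\log N)$. If all rows have the same sum $R$, then $\trel=O(R\log(2R))$, whatever the number of rows and the column sums.
\end{theorem}

We have $|\Omega|\le\min\{N!,(M+1)^{mn}\}$. So by \eqref{eq:distance}, $O(N^2\log^2N)$ steps suffice in both distances, for all margins and all starting tables. For tables of a fixed shape, $O(N\log^2N)$ steps suffice.

The second result gives bounds that do not involve the size of the table. They show that the relaxation time is bounded whenever the entries are.

\begin{theorem}\label{thm:small}
For all margins, $\trel\le A\min\{RC,\,M^5\}$. If $N\ge16RC$, then $\trel\le AM^2$.
\end{theorem}

The third result shows that little room is left in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
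The following lower bounds hold.
\begin{enumerate}
\item If all margins are at least $\delta N$, then $\trel\ge\gamma N$, where $\gamma>0$ depends only on $m$, $n$, and $\delta$.
\item For every $m\ge2$ and every $R$ divisible by $4$, there are margins with $m$ rows, all of sum $R$, such that $\trel\ge R/32$.
\item For every even $M$, there are margins with this value of $M$ and with $N=M^2+M$ such that $\trel\ge M^2/24$.
\end{enumerate}
\end{theorem}

In (1), the mixing time is therefore $N^{1+o(1)}$, so no bound polynomial in $m$, $n$, and $\log N$ is possible for this chain. The upper and lower bounds on $\trel$ agree up to a constant factor in (3), and also in (2) once $m\ge\log R$.

We have no formula for the eigenvectors, so we work with flows. In Section~\ref{sec:construction} we pick a row with the largest sum and let every other row exchange units with it. With the right normalization, the generator of these exchanges satisfies a Bochner identity with no negative terms. It says that a certain flow varies slowly and is small where a cell is about to become empty. Section~\ref{sec:proof} turns this into a Poincar\'e inequality for moves of all sizes.

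The Burnside process makes many such moves at once, and the chance of making exactly one prescribed move can be exponentially small. This rules out a direct comparison of transition probabilities. Section~\ref{sec:burnside} gives a substitute, based on the variance of cycle counts, and proves Theorem~\ref{thm:main}. Section~\ref{sec:small} proves Theorem~\ref{thm:small}. The lower bounds and some open questions are in Section~\ref{sec:remarks}.

\section{Construction of a flow on tables}\label{sec:construction}

If $R=1$, every cycle is a fixed point and the Fisher--Yates distribution is uniform, so the chain mixes in one step. We assume from now on that $R\ge2$.

For real functions on $\Omega$ we use the unnormalized inner product $\langle f,g\rangle=\sum_Tf(T)g(T)$ and its norm $\|f\|$. Write $e_{ij}$ for the matrix units, and compare matrices entrywise. A \textit{move of size $\ell$} at $T$ is given by two cells $a=(i,j)$ and $b=(k,h)$ with $i\ne k$, $j\ne h$, and $T_a,T_b\ge\ell$. It leads to
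\[
T'=T-\ell(e_{ij}+e_{kh})+\ell(e_{ih}+e_{kj}).
\]
We say that the move \textit{draws on} $a$ and $b$. The pair $(T,T')$ determines the move. We regard $\Omega$ as a graph, with one edge $\{T,T'\}$ for each move and its reverse. The moves of size $1$ already connect $\Omega$ \cite{diaconisgangolli}.

Fix a row $*$ with $r_*=R$, and call it the \textit{root}. For the rest of this section and in the next, $i$ and $k$ denote rows other than the root. Put
\[
\delta_{ij}=e_{ij}-e_{*j},
\]
so that adding $\delta_{ij}$ transfers one unit in column $j$ from the root to row $i$. Let $\Omega_i$ be the set of tables with the same column sums as those in $\Omega$, one more unit in row $i$, and one fewer in the root. Similarly, the tables in $\Omega_{ik}$ have one more unit in each of rows $i$ and $k$ (two more if $i=k$), and two fewer in the root.

Let $u$ be a function on $\Omega$. For $Y\in\Omega_i$, let $\bar u(Y)$ be the average of $u(Y-\delta_{ij})$ over the columns $j$ with $Y_{ij}\ge1$. For each such column define
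\[
J_{ij}(Y)=u(Y-\delta_{ij})-\bar u(Y),\qquad\text{so that}\qquad\sum_{j:\,Y_{ij}\ge1}J_{ij}(Y)=0.
\]
For $T\in\Omega$, define
\begin{equation}\label{eq:L}
H_j(T)=\sum_iJ_{ij}(T+\delta_{ij})\quad\text{when }T_{*j}\ge1,\qquad Lu(T)=\sum_{j:\,T_{*j}\ge1}H_j(T).
\end{equation}
Substituting $Y=T+\delta_{ij}$ gives, for any function $g$,
\begin{equation}\label{eq:pairing}
\langle Lu,g\rangle=\sum_i\sum_{Y\in\Omega_i}\ \sum_{j:\,Y_{ij}\ge1}J_{ij}(Y)\,g(Y-\delta_{ij}).
\end{equation}
The right side is unchanged if we subtract $\bar g(Y)$ from $g(Y-\delta_{ij})$. Hence $L$ is symmetric and positive semidefinite, and $Lu=0$ exactly when $u$ is invariant under the moves of size $1$ that involve the root. Any other move of size $1$ is a composition of at most three of these, just as $(ab)=(ac)(bc)(ac)$ for transpositions, with $c$ a unit of the root. So the kernel of $L$ consists of the constants, and $Lu=f$ can be solved whenever $\sum_Tf(T)=0$.

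To measure how $J_{ij}$ varies, we introduce a graph $\Gamma_{ij}$. Its vertices are the tables in $\Omega_i\cup\bigcup_k\Omega_{ik}$ whose $(i,j)$ entry is positive, together with one extra vertex $\partial$. It has two kinds of edges:
\begin{itemize}
\item a vertex $Y\in\Omega_i$ is joined to $Y+\delta_{kh}$, for every $k$ and every column $h$ with $Y_{*h}\ge1$;
\item a vertex $W\in\Omega_{ii}$ with $W_{ij}=1$ is joined to $\partial$.
\end{itemize}
The \textit{energy} of a function on a set of edges is the sum of its squared differences across those edges. The following identity is the basis of the paper.

\begin{lemma}\label{lem:bochner}
For every $u$, each $J_{ij}$ extends to a function on $\Gamma_{ij}$ with $J_{ij}(\partial)=0$, in such a way that the total energies $D_{ij}$ satisfy
\begin{equation}\label{eq:bochner}
\|Lu\|^2=\sum_j\ \sum_{T:\,T_{*j}=1}H_j(T)^2+\sum_{i,j}D_{ij}.
\end{equation}
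\end{lemma}

\begin{proof}
Expand the square of \eqref{eq:L}, using
\[
\one\{T_{*j}\ge1\}\,\one\{T_{*h}\ge1\}=\one\{j=h,\ T_{*j}=1\}+\one\{T\ge e_{*j}+e_{*h}\}.
\]
The first indicator gives the first sum in \eqref{eq:bochner}. In the remaining terms, expand $H_jH_h$ as a sum over $i$ and $k$, and substitute $W=T+\delta_{ij}+\delta_{kh}$. They become $\sum_{i,k}\sum_{W\in\Omega_{ik}}Q_{ik}(W)$, where
\[
Q_{ik}(W)=\sum_{(j,h)\in S}J_{ij}(W-\delta_{kh})\,J_{kh}(W-\delta_{ij}),\qquad S=\{(j,h):W\ge e_{ij}+e_{kh}\}.
\]

Fix $i$, $k$, and $W$. For $(j,h)\in S$, write $u_{jh}=u(W-\delta_{ij}-\delta_{kh})$. Let $\alpha_j$ be the average of $u_{jh}$ over the $h$ with $(j,h)\in S$, and let $\alpha'_h$ be the corresponding average over $j$. Then
\[
J_{ij}(W-\delta_{kh})=u_{jh}-\alpha'_h,\qquad J_{kh}(W-\delta_{ij})=u_{jh}-\alpha_j.
\]
Subtracting a constant from all the $u_{jh}$ changes neither expression. Choose the constant so that $\sum_j\alpha_j=0$, the sum being over the columns with $W_{ij}\ge1$, and define $J_{ij}(W)=\alpha_j$.

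Now $u_{jh}-\alpha'_h$ sums to zero over $j$, and $u_{jh}-\alpha_j$ sums to zero over $h$. Multiplying $(u_{jh}-\alpha'_h)-\alpha_j$ by $(u_{jh}-\alpha_j)-\alpha'_h$ and summing therefore gives
\[
\sum_{(j,h)\in S}\big(J_{ij}(W-\delta_{kh})-J_{ij}(W)\big)^2=Q_{ik}(W)+\sum_{(j,h)\in S}\alpha_j\alpha'_h.
\]
The left side is the energy of the edges joining $W$ to $\Omega_i$ in all the graphs $\Gamma_{ij}$.

If $k\ne i$, then $S$ is a product set and the last sum vanishes. If $k=i$, then $\alpha'=\alpha$, and $S$ consists of all pairs of columns in the support of row $i$ except the pairs $(j,j)$ with $W_{ij}=1$. The last sum is then $-\sum_{j:\,W_{ij}=1}\alpha_j^2$, which is minus the energy of the edges joining $W$ to $\partial$. In both cases $Q_{ik}(W)$ is the total energy of the edges at $W$ in the graphs $\Gamma_{ij}$. Summing over $i$, $k$, and $W$ counts every edge once.
\end{proof}

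For a small example, take row sums $(2,1)$ and column sums $(1,1,1)$. Index the three tables by the column $j$ in which the second row has its unit, and let $u_1+u_2+u_3=0$. Then $H_h(j)=(u_j-u_h)/2$ and $Lu=\frac32u$. There is a single table $W\in\Omega_{22}$, and $J_{2j}(W)=-u_j/2$. The terms $H_j^2$, the edges at $\Omega_2$, and the edges at $\partial$ contribute $\frac32$, $\frac12$, and $\frac14$ times $\|u\|^2$. These add up to $\frac94\|u\|^2=\|Lu\|^2$.

\begin{remark}
Discrete Bochner identities were developed for particle systems by Boudou, Caputo, Dai Pra, and Posta \cite{bcdp}. For the use of Hardy-type inequalities in bounding spectral gaps of convex bodies, see Kolesnikov and Milman \cite{km}. The case $k=i$ above works because the indicator matrix of $S$ has only one positive eigenvalue. This is the signature condition for Lorentzian polynomials \cite{brandenhuh}, which \cite{openai} applies to tables with two units removed. When all margins equal $1$, the same definition gives $2L=(N-1)-\sum_i(i\ {*})$, where the sum is a Jucys--Murphy element as in \cite{dlr2}.
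\end{remark}

We now define the weights in our Poincar\'e inequality. A \textit{fiber} for row $i$ is a choice of all the rows other than $i$ and $*$. On a fiber, the sum $d=(d_1,\dots,d_n)$ of these two rows is constant. Choose for each fiber a \textit{pivot} column $p$ at which $d$ is largest. If $m\ge3$, fix for each $i$ a third row $i'\notin\{i,*\}$, and break ties in favor of a column where row $i'$ is largest. Any remaining ties are broken arbitrarily.

A \textit{root move} is a move from $T$ to $T'$ that draws on cells $(i,j)$ and $(*,h)$. It stays in one fiber for row $i$. With $p$ the pivot of that fiber, set
\[
\omega(T,T')=\begin{cases}T_{ij}&\text{if }h=p,\\ T'_{ih}&\text{if }j=p,\\ \min\{T_{ij},T'_{ih}\}&\text{otherwise.}\end{cases}
\]
Then $\omega(T,T')=\omega(T',T)$ and $1\le\omega\le M$. Moreover, for any table $T$, size $\ell$, and cell $a$,
\begin{equation}\label{eq:load}
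\sum_{\substack{\text{root moves of size }\ell\text{ at }T\\ \text{that draw on }a}}\omega(T,T')\le\begin{cases}2R&\text{if $a$ is not in the root,}\\ N&\text{if $a$ is in the root.}\end{cases}
\end{equation}
Indeed, if $a=(i,j)$, the term with $h=p$ is $T_{ij}$, and each other term is at most $T_{ih}+\ell\le T_{ih}+T_{*h}$. These add up to at most $r_i+R$. If $a=(*,h)$, the term for the cell $(i,p)$ is $T_{ih}+\ell\le T_{ih}+T_{ip}$, and the term for any other cell $(i,j)$ is at most $T_{ij}$. So row $i$ contributes at most $r_i$.

\begin{theorem}\label{thm:poincare}
Let $\Lambda=1+\log_2M$. For every $f$ with $\sum_Tf(T)=0$,
\begin{equation}\label{eq:poincare}
\|f\|^2\le900\sum_{\{T,T'\}}\frac{\min\{\ell,\Lambda\}}{\ell^2}\,\omega(T,T')\,\big(f(T)-f(T')\big)^2,
\end{equation}
where the sum is over the edges given by root moves, and $\ell$ is the size of the move.
\end{theorem}

\section{Proof of Theorem~\ref{thm:poincare}}\label{sec:proof}

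Fix $f$ with sum zero, solve $Lu=f$, and define $J_{ij}$ and $H_j$ from $u$. We first cut the sets $\Omega_i$ into one-dimensional pieces.

Fix a row $i$, a fiber for it, and a column $j$ other than the pivot $p$. A table in this fiber is determined by its $i$th row. We write that row as $(y_j,y_p,z)$, where $0\le y_j\le d_j$, $0\le y_p\le d_p$, and $z$ lies in the box
\[
\mc B=\prod_{h\ne j,p}\{0,\dots,d_h\},\qquad\text{whose top element has rank}\quad B=\sum_{h\ne j,p}d_h.
\]
Here the rank $|z|$ is the sum of the coordinates. A \textit{line} $\lambda$ is a nonempty set consisting of all tables of $\Omega_i$ in the fiber that have $y_j\ge1$ and a given value of $z$. We regard $i$ and $j$ as part of the data of $\lambda$. With $s=r_i+1-|z|$, its points are
\[
(t,\,s-t,\,z),\qquad t_0\le t\le t_1,\qquad t_0=\max\{1,s-d_p\},\quad t_1=\min\{d_j,s\}.
\]
Write $\phi(t)$ for the value of $J_{ij}$ at this point, and set
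\[
E(\lambda)=\frac{\phi(t_0)^2}{t_0}+\sum_{t_0<t\le t_1}\big(\phi(t)-\phi(t-1)\big)^2.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:pointwise}
\phi(t)^2\le t\,E(\lambda).
\end{equation}

The next lemma is where we use that the root has the largest sum.

\begin{lemma}\label{lem:lines}
Summing over all rows $i$, fibers, columns $j\ne p$, and lines, we have $\sum_\lambda E(\lambda)\le20\|f\|^2$.
\end{lemma}

\begin{proof}
Fix $i$ and $j$, and work in $\Gamma_{ij}$. If two vertices are joined by a path with $\nu$ edges, the squared difference of their values is at most $\nu$ times the energy of the path.

Consecutive points $(t,s-t,z)$ and $(t-1,s-t+1,z)$ of a line have the common neighbor $(t,s-t+1,z)\in\Omega_{ii}$. These paths are edge-disjoint, so the increments in all the $E(\lambda)$ contribute at most $2D_{ij}$.

To bound the terms $\phi(t_0)^2/t_0$, we join the first point of each line to $\partial$. There are four cases.

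\medskip\noindent\textit{Case 1: $s\le d_p$.} Here $t_0=1$, and we use the path $(1,s-1,z)\to(1,s,z)\to\partial$. These paths are edge-disjoint, so they contribute at most $2D_{ij}$.

\medskip
In the other cases the first point is $Y=(t,d_p,z)$, with $t=t_0=s-d_p$. Since $|z|=r_i+1-d_p-t$ and $B=r_i+R-d_j-d_p$, we have
\begin{equation}\label{eq:room}
B-2|z|=(R-r_i)+(d_p-d_j)+2t-2\ge2t-2.
\end{equation}

\noindent\textit{Case 2: $t\ge2$.} By the theorem of de Bruijn, Tengbergen, and Kruyswijk \cite{btk}, the box $\mc B$ can be partitioned into saturated chains, each running from some rank $\rho$ to rank $B-\rho$. Fix such a partition. By \eqref{eq:room}, the chain through $z=z^0$ continues upward through $z^1,\dots,z^{2t-2}$.

Starting at $Y$, repeat the following four steps $t-1$ times: move $z$ up its chain, lower $y_j$ by one, move $z$ up its chain, lower $y_p$ by one. Since $t\le d_j\le d_p$, this is a path in $\Gamma_{ij}$. It ends at $(1,d_p-t+1,z^{2t-2})$. Raise $y_p$ by one and then step to $\partial$. The whole path has at most $4t$ edges, so $\phi(t)^2/t$ is at most $4$ times its energy.

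Along the path, $y_p-y_j$ equals $d_p-t$ or $d_p-t+1$. So a table on the path determines the fiber and the chain, and it leaves at most two choices for $t$. In turn, $t$ determines $|z|$ and hence $Y$. Each edge is thus used at most twice, and this case contributes at most $8D_{ij}$.

\medskip\noindent\textit{Case 3: $t=1$ and $B\ge1$.} By \eqref{eq:room}, $|z|\le B/2$. Choose a column $h\ne j,p$ with probability $(d_h-z_h)/(B-|z|)$, obtain $z'$ by raising $z_h$ by one, and use the path $Y\to(1,d_p,z')\to\partial$. Each first edge is used with probability at most $1$. Summed over all starting points, the probability of using the edge from a given $(1,d_p,z')$ to $\partial$ is
\[
\sum_{h:\,z'_h\ge1}\frac{d_h-z'_h+1}{B-|z|}\le\frac{(B-|z'|)+|z'|}{B-|z|}\le2.
\]
This case contributes at most $4D_{ij}$.

\medskip\noindent\textit{Case 4: $t=1$ and $B=0$.} Now \eqref{eq:room} forces $r_i=R=d_j=d_p$. In $Y$, row $i$ has one unit in column $j$ and $R$ units in column $p$. The root has $R-1\ge1$ units, all in column $j$.

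Suppose $m\ge3$. By the rule for breaking ties, row $i'$ is not supported on column $j$ alone. Choose $h\ne j$ with $Y_{i'h}\ge1$, and use the path
\[
Y\ \to\ Y+\delta_{i'j}\ \to\ Y+\delta_{i'j}-\delta_{i'h}\ \to\ Y+\delta_{i'j}-\delta_{i'h}+\delta_{ih}\ \to\ \partial.
\]
The column $h$ can be read from the root of the third table. It can also be read from row $i$ of the fourth, where $p$ is the only column with entry at least $2$. So each of the four tables determines $Y$, and these paths are edge-disjoint. They contribute at most $4D_{ij}$.

If $m=2$, there is only one fiber and at most one line of this type. The table $T=Y-\delta_{ip}$ has $T_{*p}=1$ and $H_p(T)=J_{ip}(Y)=-J_{ij}(Y)$. Thus $\phi(1)^2$ is one of the terms of the first sum in \eqref{eq:bochner}.

\medskip
Adding these bounds, summing over $i$ and $j$, and applying Lemma~\ref{lem:bochner} gives the result.
\end{proof}

On each line we use the following elementary inequality. Its proof is in Appendix~\ref{app:line}.

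\begin{lemma}\label{lem:oned}
Let $0\le\alpha<\beta\le M$ be integers. For real functions $F$ on $\{\alpha,\dots,\beta\}$ and $\phi$ on $\{\alpha+1,\dots,\beta\}$, put
\[
E=\frac{\phi(\alpha+1)^2}{\alpha+1}+\sum_{t=\alpha+2}^\beta\big(\phi(t)-\phi(t-1)\big)^2,\qquad
\mc Q=\sum_{\alpha\le x<x'\le\beta}\frac{x'\min\{x'-x,\Lambda\}}{(x'-x)^2}\big(F(x')-F(x)\big)^2.
\]
Then $\big(\sum_{t=\alpha+1}^\beta\phi(t)(F(t)-F(t-1))\big)^2\le44\,E\,\mc Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
For $Y\in\Omega_i$, choose a \textit{reference column} $q=q(Y)$ as follows. If $Y_{ip}\ge1$, take $q=p$. Otherwise, take a column where row $i$ of $Y$ is largest. Since $\sum_jJ_{ij}(Y)=0$, equation \eqref{eq:pairing} with $g=f$ gives
\begin{equation}\label{eq:reference}
\|f\|^2=\sum_i\sum_{Y\in\Omega_i}\ \sum_{j\ne p:\,Y_{ij}\ge1}J_{ij}(Y)\big(f(Y-\delta_{ij})-f(Y-\delta_{iq})\big).
\end{equation}
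When $j\ne q$, the two tables in this difference are joined by a root move of size $1$. The choice of $q$ ensures that
\begin{equation}\label{eq:omega}
\omega(Y-\delta_{ij},Y-\delta_{iq})=Y_{ij}.
\end{equation}

Each term of \eqref{eq:reference} belongs to exactly one line. Let $\Sigma(\lambda)$ be the sum of the terms belonging to $\lambda$. Put $\alpha=t_0-1$ and $\beta=\min\{d_j,s-1\}$. For $\alpha\le x\le\beta$, let $F(x)$ be the value of $f$ at the table $(x,s-1-x,z)\in\Omega$.

The points of $\lambda$ with $t\le\beta$ have $q=p$, so they contribute $\sum_t\phi(t)(F(t-1)-F(t))$. The tables indexed by $x<x'$ are joined by a root move of size $x'-x$ with $\omega=x'$. Hence the quantity $\mc Q$ in Lemma~\ref{lem:oned} is exactly the part of the sum in \eqref{eq:poincare} that comes from these moves. (If $\alpha=\beta$, there are no such points and $\mc Q=0$.)

The only other possible point of $\lambda$ is $t=s$, where $Y_{ip}=0$. By \eqref{eq:pointwise} and \eqref{eq:omega}, the square of its contribution is at most $E(\lambda)\mc Q'$. Here $\mc Q'$ is the term of the sum in \eqref{eq:poincare} for the edge $\{Y-\delta_{ij},Y-\delta_{iq}\}$, and $\mc Q'=0$ if this point is absent or $j=q$. By Cauchy--Schwarz,
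\[
\Sigma(\lambda)^2\le45\,E(\lambda)\,(\mc Q+\mc Q').
\]

No edge is used twice. An edge counted in $\mc Q$ involves the pivot column and determines its line. An edge counted in $\mc Q'$ avoids the pivot column and determines $Y$, hence $q$ and $j$. So if $\mc D$ denotes the sum in \eqref{eq:poincare}, then Cauchy--Schwarz and Lemma~\ref{lem:lines} give
\[
\|f\|^4=\Big(\sum_\lambda\Sigma(\lambda)\Big)^2\le45\cdot20\,\|f\|^2\,\mc D.\qedhere
\]
\end{proof}

\section{From flows to the Burnside process}\label{sec:burnside}

Let $T$ be uniform on $\Omega$, and let $X=(X^\ell_a)$ be the cycle counts drawn in the first half of a Burnside step. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
\PP(X)=\frac1{|\Omega|}\prod_{a,\ell}\frac1{\ell^{X_a^\ell}\,X_a^\ell!}.
\end{equation}
Let $\mc M$ record the row and column sums of all the tables $X^\ell$. By \eqref{eq:cauchy}, the $X^\ell$ are independent Fisher--Yates tables given $\mc M$. Hence $Kf=\EE[\,\EE[f\mid\mc M]\mid T]$, and
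\begin{equation}\label{eq:dirichlet}
\trel=\max_{f\text{ nonconstant}}\frac{\Var_\pi(f)}{\mc E(f)},\qquad\text{where}\quad\mc E(f)=\EE\big[(f-\EE[f\mid\mc M])^2\big].
\end{equation}

A \textit{flow} assigns a number $\Psi(T,T')=-\Psi(T',T)$ to each move. Write $\Psi^\ell_{ab}(T)$ for its value on the move of size $\ell$ at $T$ that draws on $a$ and $b$, and set this to zero if there is no such move. Define
\[
\dv\Psi(T)=\sum_\ell\sum_{\{a,b\}}\Psi^\ell_{ab}(T),\qquad v_a^\ell(T)=\sum_b\Psi^\ell_{ab}(T),
\]
and define the \textit{cost} of $\Psi$ to be
\[
\mc C(\Psi)=\sum_{T}\sum_\ell\Big(2\ell\sum_av_a^\ell(T)^2+4\ell^2\sum_{\{a,b\}}\Psi_{ab}^\ell(T)^2\Big).
\]

\begin{proposition}\label{prop:flow}
Suppose that every $f$ with sum zero is the divergence of a flow of cost at most $\kappa\|f\|^2$. Then $\trel\le1+\kappa$.
\end{proposition}

\begin{proof}
Let $\dv\Psi=f$, and lift $\Psi$ to the cycle counts by setting
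\[
G(X)=\sum_\ell\sum_{\{a,b\}}(\ell X_a^\ell)(\ell X_b^\ell)\,\Psi_{ab}^\ell(T).
\]

We first check that $\EE[G\mid\mc M]=0$. Consider a nonzero term, and let $a',b'$ be the two cells that its move increases. Obtain $X'$ from $X$ by removing an $\ell$-cycle from each of $a,b$ and adding one to each of $a',b'$. This does not change $\mc M$, and \eqref{eq:cauchy} gives
\[
\PP(X)\,X_a^\ell X_b^\ell=\PP(X')\,(X')_{a'}^\ell(X')_{b'}^\ell.
\]
So the terms of a move and of its reverse cancel.

Next, condition on $T$. The cells are then independent. For a uniform permutation of $t$ points and $\ell,\ell'\le t$, the cycle counts satisfy
\[
\EE X^\ell=\frac1\ell,\qquad\EE\big[X^\ell(X^{\ell'}-\one\{\ell=\ell'\})\big]=\frac{\one\{\ell+\ell'\le t\}}{\ell\ell'}.
\]
So the variables $\xi_a^\ell=\ell X_a^\ell-1$, for $\ell\le T_a$, have mean zero and covariance matrix
\[
V_a(\ell,\ell')=\ell\,\one\{\ell=\ell'\}-\one\{\ell+\ell'>T_a\}.
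\]
The second indicator has exactly $\ell$ ones in row $\ell$. By diagonal dominance, $V_a\preceq2\diag(\ell)$, and hence $V_a\otimes V_b\preceq4\diag(\ell)\otimes\diag(\ell)$. (The first bound is a form of the Tur\'an--Kubilius inequality for permutations; see \cite{klimavicius}.) Now expand
\[
G=f(T)+\sum_a\Big(\sum_\ell\xi_a^\ell\,v_a^\ell\Big)+\sum_{\{a,b\}}\Big(\sum_\ell\xi_a^\ell\xi_b^\ell\,\Psi_{ab}^\ell\Big).
\]
Given $T$, the sums in parentheses have mean zero and are mutually orthogonal. Therefore $\EE[G\mid T]=f$ and
\[
\EE G^2\le\frac{\|f\|^2+\mc C(\Psi)}{|\Omega|}\le(1+\kappa)\,\EE f^2.
\]
Finally,
\[
\EE f^2=\EE[fG]=\EE\big[(f-\EE[f\mid\mc M])\,G\big]\le\sqrt{\mc E(f)\,(1+\kappa)\,\EE f^2},
\]
and the claim follows from \eqref{eq:dirichlet}.
\end{proof}

\begin{corollary}\label{cor:compare}
Let $w\ge0$ be weights on the edges such that
\[
\|f\|^2\le\sum_{\{T,T'\}}w(T,T')\big(f(T)-f(T')\big)^2\qquad\text{whenever }\sum_Tf(T)=0.
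\]
Suppose that for all $T$, $\ell$, and $a$, the moves of size $\ell$ at $T$ that draw on $a$ have total weight at most $\kappa_1/\ell$. Suppose also that each move of size $\ell$ has weight at most $\kappa_2/\ell^2$. Then $\trel\le1+8(\kappa_1+\kappa_2)$.
\end{corollary}

\begin{proof}
The weighted graph Laplacian $\Delta_w$ is at least the identity on functions with sum zero. Given such an $f$, solve $\Delta_wg=f$ and put $\Psi(T,T')=w(T,T')(g(T)-g(T'))$. Then $\dv\Psi=f$, and summing over edges of positive weight,
\[
\sum\Psi^2/w=\langle f,\Delta_w^{-1}f\rangle\le\|f\|^2.
\]
We have $\ell^2\Psi^2\le\kappa_2\Psi^2/w$ on each edge. By Cauchy--Schwarz, $\ell(v_a^\ell)^2\le\kappa_1\sum_b(\Psi_{ab}^\ell)^2/w$. Each edge is seen from two tables, and at each of them it draws on two cells. Hence $\mc C(\Psi)\le8(\kappa_1+\kappa_2)\|f\|^2$, and Proposition~\ref{prop:flow} applies.
\end{proof}

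\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the $\mu$ rows with sum $R$ can serve as the root in Theorem~\ref{thm:poincare}. Average the $\mu$ resulting inequalities, and let $w$ be the averaged weights, including the factor $900$.

A given cell lies in the root for at most one of these choices. Using \eqref{eq:load}, $\min\{\ell,\Lambda\}\le\ell$, and $R\le N/\mu$, we may take
\[
\kappa_1=900\,(2R+N/\mu)\le2700\,N/\mu.
\]
A given move is a root move for at most two of the choices. Using $\omega\le M$, we may take $\kappa_2=1800\,M\Lambda/\mu$. Corollary~\ref{cor:compare} now gives the bound. If all rows have sum $R$, then $N/\mu=R$ and $M\le R$.
\end{proof}

\section{Mixing time analysis for tables with small entries}\label{sec:small}

The term $N$ in Theorem~\ref{thm:main} arises because every other row sends its flow through the root. But the cost in Proposition~\ref{prop:flow} adds up the flows at a cell \textit{before} squaring. We now take advantage of the resulting cancellation, using only moves of size $1$.

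Transpose if necessary, so that $R=M\le C$. As before we may assume $R\ge2$. Fix a root and a function $f$ with sum zero, and keep the notation of Sections~\ref{sec:construction} and \ref{sec:proof}. Put
\[
\|H\|^2=\sum_j\ \sum_{T:\,T_{*j}\ge1}H_j(T)^2.
\]

\begin{lemma}\label{lem:unit}
The function $f$ is the divergence of a flow of cost at most $1280R^2\|f\|^2+2\|H\|^2$.
\end{lemma}

\begin{proof}
For each $i$, each $Y\in\Omega_i$, and each $j\ne q(Y)$ with $Y_{ij}\ge1$, set
\[
\Psi(Y-\delta_{ij},Y-\delta_{iq})=J_{ij}(Y).
\]
Extend $\Psi$ antisymmetrically, and let it vanish on all other moves.

At a table $T$, the moves of size $1$ that draw on $(*,j)$ and on a cell of row $i$ are those associated with $Y=T+\delta_{ij}$. Their total flow is $J_{ij}(Y)$. This holds also when $j=q(Y)$, because $\sum_hJ_{ih}(Y)=0$. Hence $v^1_{(*,j)}=H_j$ and $\dv\Psi=f$. The root cells contribute $2\|H\|^2$ to the cost.

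On a line, extend $\phi$ linearly to $0\le t\le t_0$ with $\phi(0)=0$. The sum of its squared increments is then $E(\lambda)$. Hardy's inequality \cite[Theorem 326]{hlp} states that $\sum_t\big((x_1+\dots+x_t)/t\big)^2\le4\sum_tx_t^2$, so $\sum_t\phi(t)^2/t^2\le4E(\lambda)$. By \eqref{eq:omega} and Lemma~\ref{lem:lines},
\[
\sum_{\text{edges}}\Psi^2/\omega^2\le80\|f\|^2.
\]
For a cell $a$ outside the root, Cauchy--Schwarz, \eqref{eq:load}, and $\omega\le R$ give
\[
(v_a^1)^2\le2R^2\sum_b(\Psi^1_{ab})^2/\omega^2.
\]
Each edge is seen from two tables, so these cells contribute at most $640R^2\|f\|^2$. Since $\omega\le R$, the second part of the cost is also at most $640R^2\|f\|^2$.
\end{proof}

It remains to bound $\|H\|^2$. Lemma~\ref{lem:bochner} controls $H_j$ where $T_{*j}=1$, so we reduce this entry one unit at a time. Fix $j$, and put
\[
D_j=\sum_iD_{ij},\qquad x_{j,t}=\Big(\sum_{T:\,T_{*j}=t}H_j(T)^2\Big)^{1/2}.
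\]
In this notation, \eqref{eq:bochner} reads
\begin{equation}\label{eq:budget}
\sum_j\big(x_{j,1}^2+D_j\big)=\|f\|^2.
\end{equation}

\begin{lemma}\label{lem:drain}
For each $T$ with $T_{*j}\ge2$, choose a random cell $(k,h)$ with $k\ne*$, $h\ne j$, and $T_{kh}\ge1$, and let $T'=T+\delta_{kj}-\delta_{kh}$. Suppose that no row $k$ is ever chosen with probability more than $\eta$, and that $\sum_T\PP_T(T'=S)\le\theta$ for every table $S$. Then there are numbers $g_t\ge0$ such that
\[
x_{j,t}\le\sqrt\theta\,x_{j,t-1}+g_t\quad(t\ge2),\qquad\sum_{t\ge2}g_t^2\le2m\eta D_j.
\]
\end{lemma}

\begin{proof}
Let $g_t^2$ be the sum of $\EE_T\big[(H_j(T)-H_j(T'))^2\big]$ over the tables with $T_{*j}=t$. Since $T'_{*j}=t-1$, the first claim is the triangle inequality.

For each row $i\ne*$, the tables
\[
T+\delta_{ij},\qquad T+\delta_{ij}+\delta_{kj},\qquad T'+\delta_{ij}
\]
form a path in $\Gamma_{ij}$. By \eqref{eq:L} and Cauchy--Schwarz, $(H_j(T)-H_j(T'))^2$ is at most $2m$ times the total energy of these paths. The first edge of such a path changes column $j$, and the second changes a different column. Either edge determines $T$ and $k$. So each edge of $\Gamma_{ij}$ is used with total probability at most $\eta$, which gives the second claim.
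\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
First suppose that $N\ge16RC$. There are at least $N/2$ units outside the root and column $j$. Choose one of them uniformly, and let $(k,h)$ be its cell. We may take $\eta=2R/N$, so that $2m\eta\le4R$.

A table $S$ can be reached through $(k,h)$ only if $S_{kj}\ge1$ and $S_{*h}\ge1$, and then the probability is at most $2(S_{kh}+1)/N$. There are at most $C$ such rows and at most $R$ such columns, and these rows hold at most $RC$ units. So we may take $\theta=1/4\ge4RC/N$. Lemma~\ref{lem:drain} gives
\[
\Big(\sum_tx_{j,t}^2\Big)^{1/2}\le x_{j,1}+\frac12\Big(\sum_tx_{j,t}^2\Big)^{1/2}+(4RD_j)^{1/2}.
\]
By \eqref{eq:budget}, $\|H\|^2\le32R\|f\|^2$. Lemma~\ref{lem:unit} and Proposition~\ref{prop:flow} now give $\trel\le AM^2$. This also implies the other two bounds in this case.

Now suppose that $N<16RC$. Since $M\log M\le RC$, Theorem~\ref{thm:main} gives $\trel\le ARC$. If $C<4R^2$, this is $O(M^3)$. It remains to prove $\trel\le AM^5$ when $C\ge4R^2$.

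Fix a column $h$ with $c_h=C$. For $j\ne h$, choose the cell $(k,h)$ with probability $\sigma_k(T)/\sigma(T)$, where
\[
\sigma_k(T)=(T_{kj}+1)\,T_{kh},\qquad\sigma(T)=\sum_{k\ne*}\sigma_k(T)\ge C-R.
\]
Since $\sigma_k\le R^2$, we may take $\eta=2R^2/C$. As $m\le N<16RC$, this gives $2m\eta\le64R^3$.

If $S$ is reached from $T$ through row $k$, then
\[
\sigma_k(T)=S_{kj}(S_{kh}+1),\qquad\sigma(T)=\sigma(S)+S_{kj}-S_{kh}\ge\sigma(S)-R.
\]
Moreover,
\[
\sum_{k\ne*}S_{kj}(S_{kh}+1)=\sigma(S)+(c_j-S_{*j})-(C-S_{*h})\le\sigma(S)+R.
\]
So the total probability of reaching $S$ is at most
\[
\frac{\sigma(S)+R}{\sigma(S)-R}\le1+\frac{2R}{C-2R}\le1+\frac1R,
\]
and we may take $\theta=1+1/R$. Then $\theta^{t/2}\le2$ for $t\le R$. Iterating Lemma~\ref{lem:drain} gives
\[
x_{j,t}^2\le4\,(x_{j,1}+g_2+\dots+g_t)^2\le256\,tR^3\big(x_{j,1}^2+D_j\big).
\]
By \eqref{eq:budget},
\[
\sum_{j\ne h}\sum_{t\le R}x_{j,t}^2\le256R^5\|f\|^2,\qquad\sum_{j\ne h}\sum_{t\le R}\frac{x_{j,t}^2}{t}\le256R^4\|f\|^2.
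\]
For the remaining column, \eqref{eq:L} and Cauchy--Schwarz show that whenever $T_{*h}\ge1$,
\[
H_h(T)^2\le2f(T)^2+2R\sum_{j\ne h:\,T_{*j}\ge1}\frac{H_j(T)^2}{T_{*j}}.
\]
Altogether $\|H\|^2\le770R^5\|f\|^2$. Lemma~\ref{lem:unit} and Proposition~\ref{prop:flow} complete the proof.
\end{proof}

\section{Miscellaneous remarks}\label{sec:remarks}

We begin with the lower bounds. They all come from testing \eqref{eq:dirichlet} on a single entry.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\nu_\ell$ be the sum of all entries of $X^\ell$, and let $Z^\ell$ be the sum of those outside the first row and first column. Given $\mc M$, the variables $X^\ell_{11}$ are independent and hypergeometric. If $X^\ell$ has first row sum $\rho$, first column sum $\tau$, and $\nu=\nu_\ell\ge2$, then
\[
\Var(X_{11}^\ell\mid\mc M)=\frac{\rho\tau(\nu-\rho)(\nu-\tau)}{\nu^2(\nu-1)}=\frac{\EE[X_{11}^\ell Z^\ell\mid\mc M]}{\nu}.
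\]
The variance is zero if $\nu\le1$. Hence, reading $0/0$ as $0$,
\[
\mc E(T_{11})=\sum_\ell\ell^2\,\EE\big[X_{11}^\ell Z^\ell/\nu_\ell\big].
\]
Dropping the denominators and conditioning on $T$ gives
\[
\mc E(T_{11})\le\EE\sum_{i,j\ge2}\min\{T_{11},T_{ij}\}\le N.
\]
If every column but the first has sum $1$, then only $\ell=1$ contributes, and $Z^1\le\nu_1$ gives $\mc E(T_{11})\le1$. It remains to bound $\Var_\pi(T_{11})$ from below.

(1) Since $\trel\ge1$, we may assume that $N$ is large. A table is determined by its entries outside the last row and column, so $|\Omega|\le(N+1)^{(m-1)(n-1)}$. Any choice of these entries within $\delta^2N/(mn)$ of $r_ic_j/N$ can be completed to a table, because $r_ic_j/N\ge\delta^2N$ for every cell. Such tables form a fraction of $\Omega$ that is bounded below in terms of $m,n,\delta$. Among them, $T_{11}$ is uniform on an interval of length proportional to $N$. So $\Var_\pi(T_{11})\ge\gamma N^2$.

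(2) Take one column of sum $3N/4$, followed by $N/4$ columns of sum $1$. Put $U_i=R-T_{i1}$ and $U=U_1+U_2$, so that $\EE U=R/2$. Given $U=x\le R$, the variable $U_1$ is binomial with parameters $x$ and $1/2$. If $\PP(R/4\le U\le R)\ge1/2$, it follows that $\Var(U_1)\ge R/32$. Otherwise $\Var(U)\ge R^2/32$, and then $\Var(U_1)\ge\Var(U)/4\ge R/32$.

(3) Write $M=2k$. Take two rows of sum $2k^2+k$, one column of sum $2k$, and $4k^2$ columns of sum $1$. For $|x|\le k$, the number of tables with $T_{11}=k+x$ is $\binom{4k^2}{2k^2-x}$. Its ratio to the value at $x=0$ is
\[
\prod_{y=1}^{|x|}\Big(1-\frac{2y-1}{2k^2+y}\Big)\ge1-\frac{x^2}{2k^2}\ge\frac12.
\]
Each value of $x$ thus has probability at least $1/(4k+2)$. By symmetry the mean of $x$ is zero, so $\Var_\pi(T_{11})\ge k^2/6=M^2/24$.
\end{proof}

Several gaps remain. The term $M\log M$ in Theorem~\ref{thm:main} comes from the endpoint values in Lemma~\ref{lem:oned}, and we know of no margins that require it. The gain from $\mu$ needs exact ties, because \eqref{eq:room} needs $r_i\le R$. The best exponent of $M$ in Theorem~\ref{thm:small} lies between $2$ and $5$. We expect the following, which we have not proved.

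\begin{conjecture}
For all margins, $\trel\le A\min\{\max\{R,C\},\,M^2\}$.
\end{conjecture}

For tables with many cells, the factor $\log|\Omega|$ lost in \eqref{eq:distance} is probably far from the truth in total variation. Finally, our results concern the chain on tables, which is the one used for sampling. The underlying chain on $S_N$ has further eigenvalues, just as the chain on binary $n$-tuples in \cite{dlr1,dlr2} has a larger spectrum, counted with multiplicity, than its chain on orbits. We have not bounded them.

\appendix

\section{Verifying the one-dimensional inequality}\label{app:line}

\begin{proof}[Proof of Lemma~\ref{lem:oned}]
For an interval $I\subseteq\{\alpha,\dots,\beta\}$, let $\bar F_I$ be the average of $F$ over $I$, and put
\[
[F]_I^2=\sum_{x<x'\text{ in }I}\frac{\min\{x'-x,\Lambda\}}{(x'-x)^2}\big(F(x')-F(x)\big)^2.
\]
We first show that
\begin{equation}\label{eq:osc}
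\big(F(y)-\bar F_I\big)^2\le3\,[F]_I^2\qquad\text{for all }y\in I.
\end{equation}

Choose nested intervals $I=I_0\supset I_1\supset\dots\supset I_\nu=\{y\}$ with $|I_{k+1}|=\lceil|I_k|/2\rceil$, where $\nu=\lceil\log_2|I|\rceil\le\Lambda$. Let $P_k=(I_k\setminus I_{k+1})\times I_{k+1}$. Then
\[
\bar F_{I_k}-\bar F_{I_{k+1}}=\frac1{|I_k|\,|I_{k+1}|}\sum_{(x,x')\in P_k}\big(F(x)-F(x')\big).
\]
Since $|P_k|\le|I_{k+1}|^2$, Cauchy--Schwarz gives
\[
\big(\bar F_{I_k}-\bar F_{I_{k+1}}\big)^2\le\frac1{|I_k|^2}\sum_{(x,x')\in P_k}\big(F(x)-F(x')\big)^2.
\]
No unordered pair occurs in two of the sets $P_k$, and $\min\{\ell,\Lambda\}/\ell^2$ is decreasing in $\ell$. Therefore
\[
\sum_{k<\nu}\min\{|I_k|,\Lambda\}\big(\bar F_{I_k}-\bar F_{I_{k+1}}\big)^2\le[F]_I^2.
\]
Also $|I_k|>2^{\nu-1-k}$, so
\[
\sum_{k<\nu}\frac1{\min\{|I_k|,\Lambda\}}\le\frac\nu\Lambda+\sum_{k<\nu}\frac1{|I_k|}\le3.
\]
One more application of Cauchy--Schwarz proves \eqref{eq:osc}.

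Now take $I=\{\alpha,\dots,\beta\}$. Summation by parts turns the sum in the lemma into
\[
\phi(\alpha+1)\big(F(\beta)-F(\alpha)\big)+\sum_{t=\alpha+2}^\beta\big(\phi(t)-\phi(t-1)\big)\big(F(\beta)-F(t-1)\big).
\]
Its square is at most $E$ times
\begin{equation}\label{eq:bracket}
(\alpha+1)\big(F(\beta)-F(\alpha)\big)^2+\sum_{x\in I}\big(F(\beta)-F(x)\big)^2.
\end{equation}
Every pair in $\mc Q$ has $x'\ge\alpha+1$. So by \eqref{eq:osc}, the first term of \eqref{eq:bracket} is at most $12\mc Q$.

For the second term, let $I^+=\{x\in I:x\ge\beta/2\}$. Then $|I^+|\ge|I|/2$, and $|I|\le4x'$ for every $x'\in I^+$. The second term is at most
\[
2|I|\big(F(\beta)-\bar F_{I^+}\big)^2+2\sum_{x\in I}\big(F(x)-\bar F_{I^+}\big)^2.
\]
By \eqref{eq:osc} applied to $I^+$, the first summand is at most $6|I|\,[F]_{I^+}^2\le24\mc Q$. By convexity, the second is at most
\[
\frac8{|I|}\sum_{x<x'\text{ in }I}\big(F(x')-F(x)\big)^2\le8\mc Q,
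\]
because $1/|I|\le1/(x'-x)\le x'/(x'-x)^2$. Thus \eqref{eq:bracket} is at most $44\mc Q$.
\end{proof}

\end{document}
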